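# Lifetime of synchronization in networks of slightly nonidentical chaotic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a network of mutually coupled chaotic oscillators stays synchronized when its nodes carry a small, time-independent mismatch $\epsilon$. For hyperbolic oscillators with one unstable direction, any symmetric network, any output function and generic mismatch, we prove that the synchronization error first reaches a small level $r$ after a time $(r/\epsilon)^{\kappa+o(1)}$. The exponent is given by a one-parameter family of master stability functions, which also yields the synchronization region for every observation window $\epsilon^{-s}$. Weak noise on the synchronous trajectory cannot reproduce these regions.

---

Whether a network of chaotic units can move in unison is usually decided by the master stability function [1], which separates the dynamics of one unit from the wiring. The method requires identical units. For slightly different ones, Hramov, Khramova, Koronovskii and Boccaletti [2] proposed evaluating the same function along a noisy trajectory. In their simulations the stability interval shrinks with growing noise or mismatch and then saturates, and they linked its limit to the embedded periodic orbits.

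In this paper we replace that approximation by a theorem about the nonlinear network itself. The theorem shows that the interval depends on how long the network is observed, and it gives the dependence.

Consider the equations

$$\dot x_i=F(x_i)+\epsilon f_i(x_i,\epsilon)-\sigma\sum_{j=1}^N G_{ij}H(x_j),\qquad x_i\in\mathbb R^d, \tag{1}$$

with $F,f_i,H$ of class $C^\infty$. This form includes control parameters that differ from a common value by $O(\epsilon)$. The matrix $G$ is symmetric with zero row sums, eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$ and orthonormal eigenvectors $e_k$. Put $y=N^{-1}\sum_i x_i$ and $\xi=(\sum_i e_{k,i}x_i)_{k\ge2}$. Then $|\xi|^2=\sum_i|x_i-y|^2$ measures the synchronization error, and

$$\dot y=F(y)+O(\epsilon+|\xi|^2),\qquad \dot\xi=B(y)\xi+\epsilon b(y)+O(\epsilon^2+|\xi|^2). \tag{2}$$

Here $b=(\sum_i e_{k,i}f_i(\cdot,0))_{k\ge2}$, and $B$ is block diagonal with blocks $JF-\sigma\lambda_kJH$, where $J$ denotes the Jacobian. The master stability function $\Lambda(\nu)$ is the largest Lyapunov exponent of

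$$\dot\zeta=[JF-\nu JH]\,\zeta \tag{3}$$

along a typical orbit of one oscillator. The identical network is stable when $\Lambda(\sigma\lambda_k)<0$ for all $k\ge2$.

This condition does not exclude bubbling, that is, bursts caused by transversely unstable invariant sets [3,4]. Extended master stability equations describe the linear response to mismatch [5,6], and uniform contraction gives rigorous error bounds [7]. Recent simulations, on the other hand, find no bursts in part of the range where unstable periodic orbits predict them [8].

Power laws for bursts have been derived from simplified scalar models [9,10]. Exponents of the type found below occur in random recursions [11] and in the stability index of skew products [12]. The closest rigorous work is that of González-Tokman and Hunt [13]. They obtain scaling laws for the bursting time at the bubbling bifurcation of a fixed point, for a hyperbolic invariant manifold of codimension one, and discuss extensions. To our knowledge, the exponent has not been established throughout the bubbling range for mutually coupled flows with frozen mismatch.

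We assume that the flow $\phi^t$ of $F$ has a transitive, uniformly hyperbolic attractor $K$ without equilibria, with splitting $E^u\oplus E^0\oplus E^s$ and $\dim E^u=1$. Suspended Plykin and Smale–Williams attractors are examples. For an ergodic measure $m$ on $K$, let $h_m$ be its entropy, $\chi_m$ its positive exponent and $\Lambda_m(\nu)$ the largest exponent of (3). One has $h_m\le\chi_m$, with equality only for the natural measure $\mu$ [14], and $\Lambda=\Lambda_\mu$.

The guiding idea is that a typical orbit imitates $m$ for a time $t$ with probability about $e^{-(\chi_m-h_m)t}$. Meanwhile the error is multiplied by $e^{\Lambda_mt}$. We therefore define

$$\Lambda^{(s)}(\nu)=\sup_m\Big[\Lambda_m(\nu)-\frac{\chi_m-h_m}{s}\Big],\qquad \kappa(\nu)=\inf_{m:\,\Lambda_m(\nu)>0}\frac{\chi_m-h_m}{\Lambda_m(\nu)}, \tag{4}$$

with $\inf\emptyset=\infty$. Neither function depends on the network. Written without an argument, $\Lambda_m$ and $\Lambda^{(s)}$ denote maxima over $\nu=\sigma\lambda_2,\dots,\sigma\lambda_N$, and $\kappa$ denotes the minimum. Periodic orbits are identified with their measures.

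A frozen mismatch can cancel, as it does when all $f_i$ are equal. We call it *nondegenerate* if, for every periodic orbit $p\subset K$ with $\Lambda_p>0$, there are

- a periodic orbit $q\subset K$ with $\Lambda_q<0$ and an orbit $x(t)$ in $K$ leading from $q$ to $p$,
- a solution of $\dot\psi=-B(x(t))^{\mathsf T}\psi$ with $|\psi(t)|=e^{-\Lambda_pt+o(t)}$ as $t\to+\infty$,

such that the Melnikov integral

$$\mathcal M=\int_{-\infty}^{\infty}\psi(t)\cdot b(x(t))\,dt \tag{5}$$

is nonzero. The integral converges because $\Lambda_q<0$ makes $\psi$ decay exponentially in the past as well.

**Theorem.** *Suppose that $\Lambda(\sigma\lambda_k)<0$ for all $k\ge2$. Let $x_i(0)=x+\epsilon v_i$, where the $v_i$ are fixed and $x$ has any probability density on the basin of $K$. Let $\tau_r$ be the first time at which $|\xi|\ge r$. If the mismatch is nondegenerate, then*

$$\frac{\ln\tau_r}{\ln(r/\epsilon)}\longrightarrow\kappa\quad\text{in probability, as } r\to0\text{ and }\epsilon/r\to0. \tag{6}$$

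*The lower bound on $\tau_r$ contained in (6) holds for every mismatch.*

**Corollary.** *Under the same hypotheses, let $\kappa<\infty$, $s>0$ and $\mathcal E=\sup_{t\le\epsilon^{-s}}|\xi(t)|$.*

*(a) If $\Lambda^{(s)}(\sigma\lambda_k)<0$ for all $k\ge2$, then $\mathcal E=\epsilon^{1-s/\kappa+o(1)}$ in probability.*

*(b) If $\Lambda^{(s)}(\sigma\lambda_k)>0$ for some $k\ge2$, then $\lim_{r\to0}\limsup_{\epsilon\to0}\mathbb P(\mathcal E<r)=0$. The error therefore does not vanish with the mismatch.*

We first check the properties of (4) and show that nondegeneracy is generic.

**Lemma 1.** *As $s\to0$, $\Lambda^{(s)}(\nu)\to\Lambda(\nu)$. If $\Lambda(\nu)<0$, then $\kappa(\nu)>0$, and $\Lambda^{(s)}(\nu)$ is negative for $s<\kappa(\nu)$ and positive for $s>\kappa(\nu)$. If $\Lambda_\mu<0$, the degenerate fields $b$ lie in a countable union of closed hyperplanes.*

*Proof.* On invariant measures, $h_m$ and $\Lambda_m(\nu)$ are upper semicontinuous and $\chi_m$ is continuous. Near-maximizers in (4) have $\chi_m-h_m=O(s)$, so they converge to $\mu$. Since $\Lambda^{(s)}(\nu)\ge\Lambda(\nu)$, the limit follows.

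If $\Lambda(\nu)<0$, the convex function $s\mapsto s\Lambda^{(s)}(\nu)$ is therefore negative for small $s$. By (4) it is nonpositive for $s\le\kappa(\nu)$ and positive beyond. Convexity gives the stated signs.

Periodic measures are dense [15], so some $q$ has $\Lambda_q<0$. For each $p$ with $\Lambda_p>0$, fix an orbit from $q$ to $p$. Along it the adjoint equation is asymptotically periodic, so a solution $\psi$ with the required rate exists [16]. The orbit accumulates only on $p\cup q$. Hence a field $b$ concentrated near one of its points gives $\mathcal M\ne0$. Each of the countably many $p$ thus excludes at most one hyperplane. ∎

The Corollary follows from (6) and Lemma 1. For (a) take $r$ to be a power of $\epsilon$, and for (b) let $r$ tend to zero arbitrarily slowly.

The proof of the Theorem must handle three difficulties. The error feeds back on $y$, transverse growth may exceed the expansion along $K$, and no external randomness renews the motion. We follow curves of initial conditions, using Dolgopyat's standard pairs [17], and control many derivatives, in the spirit of Yomdin [18]. Standard facts on hyperbolic flows are taken from [19]. The letters $C,c$ denote positive constants independent of $\epsilon$ and $r$.

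Choose a small compact neighborhood $U$ of $K$ with $\phi^tU\subset\operatorname{int}U$ for $t>0$, and a narrow cone field on $U$ around $E^u$. Let $S_t\ge ce^{ct}$ be the factor by which $\phi^t$ stretches a vector of the cone. Let $A^t(y)$ be the solution matrix of $\dot\zeta=B(\phi^ty)\zeta$. Fix $n\ge2$ such that $\|A^t\|\le S_t^n/8$ for large $t$.

An arc in $U$ carrying a probability density is *admissible* if it is tangent to the cone and if its first $n$ arclength derivatives and the logarithmic derivative of its density obey fixed bounds. By the usual graph-transform estimates [17,20], the bounds can be chosen so that, for all large $t$, $\phi^t$ preserves admissibility with a margin in every condition. The reason is that the $i$th derivative of a graph over $E^u$ is multiplied by $O(S_t^{-i})$, up to terms involving only lower derivatives. Moreover, the images have bounded curvature for all $t\ge0$, and $S_t$ varies by a bounded factor on any subarc whose image has length at most 1.

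Fix small $\omega$ and $a$. A *curve* $\gamma$ is the graph of a function $\xi$ over an admissible arc, its *base*, of length between $\omega/2$ and $\omega$. Its *level* is

$$\ell(\gamma)=\max_{0\le i\le n}a^i\sup|\xi^{(i)}|.$$

A *step* evolves a curve under (1) for a time $T\in[T_0,T_1]$, with $T_0$ large, and cuts the image into curves, its *children*. The duration and the cuts may depend on the previous curves. Following the child that contains the actual state gives a random sequence $\gamma_j$ with levels $\ell_j$. Given $\gamma_0,\dots,\gamma_j$, the state is distributed with the density of $\gamma_j$.

Let us verify that steps can be made. By (2), the time-$T$ map is

$$(y,\xi)\mapsto\big(\phi^Ty+\mathcal R_1,\ A^T(y)\xi+\mathcal R_2\big),$$

with smooth remainders of order $\epsilon+|\xi|^2$. Along a curve of level $\ell\le a^n$, their $C^n$ norms are at most $C_T(\epsilon+a^{-2n}\ell^2)$, where $C_T$ is independent of $a$. For small $\ell$ and $\epsilon$ the new base is therefore admissible, and the actual stretching $\tilde S\ge2$ is close to $S_T$.

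The $i$th derivative of the new function $\tilde\xi$ consists of $\tilde S^{-i}A^T\xi^{(i)}$, terms linear in lower derivatives of $\xi$, and derivatives of $\mathcal R_2$. Hence

$$a^i|\tilde\xi^{(i)}|\le\big(\tilde S^{-i}\|A^T\|+C_Ta+C_Ta^{-2n}\ell\big)\ell+C_T\epsilon .$$

Choose $a$ small, and then $\rho_0$ small. Whenever $\ell(\gamma),\epsilon\le\rho_0$, every child $\gamma'$ satisfies

$$\ell(\gamma')\le2\alpha\,\ell(\gamma)+C_T\epsilon,\qquad a^n\sup|\tilde\xi^{(n)}|\le\tfrac12\ell(\gamma)+C_T\epsilon, \tag{7}$$

where $\alpha$ is the maximum of $\|A^T\|$ over the preimage of $\gamma'$. We stop the sequence at the first index $j_\rho$ with $\ell_j>\rho$, for a threshold $\rho\le\rho_0$.

The initial distribution also has this form. Fix $\beta>0$. After a fixed time of the uncoupled flow, the law of $x$ is within $\beta$ in total variation of a density on $U$ that is constant on finitely many boxes. We take boxes ruled by segments tangent to the cone. After a further fixed time, all these segments are longer than $\omega$. Over fixed times the network differs from $(\phi^tx,0)$ by $O(\epsilon)$ in $C^n$. Thus, up to probability $\beta$, we may start from a mixture of curves of level $O(\epsilon)$, the error having been $O(\epsilon)$ until then.

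**Lemma 2.** *Fix $s,\eta>0$ and let $T$ be large. Partition any base into subarcs $I$ whose $\phi^T$-images have lengths in $[\omega/3,2\omega]$. Then*

$$\sum_I\mathbb P(I)\max_I\|A^T\|^s\le e^{(s\Lambda^{(s)}+\eta)T}.$$

*Proof.* Let $y_I$ attain the maximum. Bounded distortion gives $\mathbb P(I)\le C/S_T(y_I)$. Uniformly, $\ln S_T(y)=\sum_{i<T}u(\phi^iy)+o(T)$, where $u$ is a continuous extension to $U$ of the logarithm of the time-one unstable Jacobian.

Take the points $y_I$ from every second subarc. For any two of them, the distance along the evolving arc lies in $[\omega/3,\omega]$ at some time in $[0,T]$. Since the curvature is bounded, these points are $(T,c\omega)$-separated.

We now use the subadditive variational principle [21]. For a continuous map of a compact metric space and a subadditive sequence of continuous functions $g_t$, it bounds the growth rate of $\sum e^{g_t}$ over separated sets by $\sup_m[h_m+\lim t^{-1}\int g_t\,dm]$. Apply it to $\phi^1$ on $U$, with $g_t=s\ln\|A^t\|-\sum_{i<t}u\circ\phi^i$. All invariant measures live on $K$. After averaging over time and passing to ergodic components, the supremum is $s\Lambda^{(s)}$. ∎

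This gives the lower bound on the lifetime. Fix $0<s<\kappa$, so that $\Lambda^{(s)}<0$. By Lemma 2 we can choose $T_0$ such that $\mathbb E(4\alpha)^s\le1/2$ in every step of duration $T_0$. For such steps, (7) gives $\mathbb E[\ell_{j+1}^s\mid\text{past}]\le\frac12\ell_j^s+C\epsilon^s$ when $j<j_\rho$. Therefore

$$\mathbb E[\ell_j^s;\ j\le j_\rho]\le2^{-j}\ell_0^s+C_0\epsilon^s, \tag{8}$$

where $C_0$ depends only on $T_0$ and $s$. It follows that $\mathbb P(j_\rho=j)\le C(\epsilon/\rho)^s$. During a step, $|\xi|\le C(\ell_j+\epsilon)$. Taking $\rho$ to be a small multiple of $r$ and summing over $j$, we find

$$\mathbb P(\tau_r\le t)\le\beta+C(1+t)(\epsilon/r)^s. \tag{9}$$

Since $s<\kappa$ and $\beta$ are arbitrary, this proves half of (6), and all of it if $\kappa=\infty$.

For the other half, let $\kappa<s'<\infty$. Choose an ergodic $m$ with $\Lambda_m>0$ and a small $\eta>0$ such that

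$$\kappa'=\frac{\chi_m-h_m+3\eta}{\Lambda_m-3\eta}<s'.$$

We shall produce bursts along orbits that imitate $m$, adapting constructions of Katok [22] and Kalinin [23].

For $m$-almost every $z$, let $E_z$ be the top Oseledets space of $A^t$ and $V_z$ the sum of the others. For $\eta$ small there are Lyapunov norms $\|v\|_z=\max(\|v_E\|_z,\|v_V\|_z)$ with the following properties [24]. For $t\ge0$, $A^t$ expands $E$ by at least $e^{(\Lambda_m-\eta)t}$ and $V$ by at most $e^{(\Lambda_m-3\eta)t}$. Each component norm dominates the Euclidean norm of that component. Finally,

$$\|v\|_z\le R(z)|v|,\qquad R(\phi^tz)\le e^{\eta|t|}R(z).$$

For a set $Z$, write $Z_k=\bigcup_{|t|\le k}\phi^tZ$. The theorems of Luzin, Birkhoff and Brin–Katok [25] provide a compact set $Z$ of positive measure and constants $R_0,\delta_1$ such that, on $Z_2$, $E_z$ is continuous, $R\le R_0$, and for all $t\ge0$

$$\|D\phi^t|E^u_z\|\le R_0e^{(\chi_m+\eta)t},\qquad m(\mathcal B_t(z))\le R_0e^{-(h_m-\eta)t}. \tag{10}$$

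Here $\mathcal B_t(z)$ is the set of points whose orbits stay within $\delta_1$ of that of $z$ during $[0,t]$. We may take $Z$ to be the support of $m|_Z$. Put $\angle(v,E)=\operatorname{dist}(v,E)/|v|$ and $\theta=1/(4R_0)$.

**Lemma 3.** *There is $\omega_0>0$ such that the following holds for large $T$. Suppose that $z,\phi^Tz\in Z_2$, that $|\phi^ty-\phi^tz|\le\omega_0e^{-c\min(t,T-t)}$ on $[0,T]$, and that $\angle(v,E_z)\le\theta$. Then*

$$\angle(A^T(y)v,E_{\phi^Tz})\le\theta/4,\qquad|A^T(y)v|\ge e^{(\Lambda_m-2\eta)T}|v|.$$

*Here $c>\eta$ is a rate of hyperbolicity of $K$.*

*Proof.* We have $R(\phi^tz)\le R_0e^{\eta\min(t,T-t)}$. In the Lyapunov norms, $B(\phi^ty)-B(\phi^tz)$ therefore has norm at most $\Delta=CR_0\omega_0$. Let $X$ and $Y$ be the norms of the $E$ and $V$ components of $A^t(y)v$. Initially $Y\le|v|/4$ and $X\ge|v|/2$. While $Y\le X$, the Dini derivatives obey

$$\dot X\ge(\Lambda_m-\eta-\Delta)X,\qquad\dot Y\le(\Lambda_m-3\eta)Y+\Delta X.$$

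For $\Delta\le\eta/2$ the inequality $Y\le X$ persists, and $Y/X\le e^{-\eta t}+\Delta/\eta$. At time $T$ the angle is at most $R_0Y/X$ and the Euclidean length is at least $X/R_0$. Taking $\omega_0$ small and $T$ large proves both claims. ∎

Now choose $\omega\ll\min(\omega_0,\delta_1)$. Then choose $\delta\ll\omega$ so small that $E_z$ turns by less than $\theta/20$ over distances $C\delta$ in $Z_2$. Fix $T_0$ as in (8), for some $s<\kappa$, and put $L_0=(2C_0+2)^{1/s}$. A large constant $L$ is fixed below. The constants $T_1$, $a$ and $\rho_0$ are chosen last, in that order, which is allowed because $L_0$ does not depend on them.

Call a curve *primed* if its base has length $\omega$, its midpoint is within $\delta$ of some $z_*\in Z_1$, and on the whole curve

$$\angle(\xi,E_{z_*})\le\theta/2,\qquad|\xi|\ge L\epsilon .$$

**Lemma 4.** *Every primed curve of level at most $\rho_0$ admits a step, of duration $T$ from a fixed finite set, with the following property. For $g=e^{(\Lambda_m-3\eta)T}$, children of total mass at least $g^{-\kappa'}$ are primed and have $\inf|\xi|$ at least $g$ times that of the parent.*

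*Proof.* Cover $Z_1$ by finitely many $\delta$-balls centered in $Z_1$. Each ball $O$ meets $Z_1$ in positive measure. By ergodicity there are arbitrarily large $T$ for which the set $O\cap Z_1\cap\phi^{-T}Z$ has measure at least $m(O\cap Z_1)m(Z)/2$. Fix one such $T$ for each ball. By (10), a maximal $(T,\delta_1)$-separated subset $\Sigma$ of this set has at least $ce^{(h_m-\eta)T}$ points.

Use a ball containing $z_*$. For $z\in\Sigma$, the base crosses the local weak stable manifold of $z$ at a point $w$ within $C\delta$ of its midpoint. This point lies on the strong stable manifold of a time shift $z'$ of $z$, of size at most $C\delta$. Thus $z'\in Z_2$ and $\phi^Tz'\in Z_1$.

Consider the arc of length $2\omega$ centered at $\phi^Tw$ in the image of the base. Its preimage points satisfy

$$|\phi^ty-\phi^tz'|\le C\delta e^{-ct}+C\omega e^{-c(T-t)},$$

so Lemma 3 applies to them. Its center is within $\delta/2$ of $\phi^Tz'$. Centers belonging to different $z$ are more than $3\omega$ apart along the image, since otherwise the two orbits would stay within $C\omega<\delta_1$ of each other.

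For small $\rho_0$ we can therefore include among the children the arcs of length $\omega$ centered at the true images of the points over the $w$. The remainder $\mathcal R_2$ has relative size at most $C_T(1/L+\rho_0)$. For $L$ large and $\rho_0$ small, these children are primed, with gain at least $g$. By (10) and bounded distortion, each has mass at least $e^{-(\chi_m+\eta+o(1))T}$. For large $T$ their total mass is at least $e^{-(\chi_m-h_m+3\eta)T}=g^{-\kappa'}$. ∎

Nondegeneracy is used only in the next lemma.

**Lemma 5.** *For small $\epsilon$, every curve of level at most $L_0\epsilon$ admits a step of bounded duration having a primed child of mass at least $c$.*

*Proof.* Apply the closing lemma to a long and very close return of a point of $Z$ to itself within $Z$. We obtain a periodic point $p$, with period $T_p$, and a point $z'$ with $z',\phi^{T_p}z'\in Z_1$, such that

$$|\phi^tp-\phi^tz'|\le\delta'e^{-c\min(t,T_p-t)},\qquad 0\le t\le T_p,$$

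where $\delta'\ll\delta$. By Lemma 3, the matrix $M=A^{T_p}(p)$ expands the cone $\angle(v,E_{z'})\le\theta$ and maps it into the cone $\angle(v,E_{z'})\le\theta/3$. Hence $\Lambda_p>0$. By the cone criterion, $M$ has an invariant splitting $E'\oplus V'$, with $E'$ inside the smaller cone and with all multipliers on $V'$ smaller in modulus than those on $E'$. We now fix $L$, large enough for Lemma 4 and large compared with $C_{T_p}$.

Take $x(t)$ and $\psi$ from (5), with time shifted so that $x(t)-\phi^tp\to0$. Let $\zeta$ be the solution of

$$\dot\zeta=B(x(t))\zeta+b(x(t)) \tag{11}$$

that is bounded as $t\to-\infty$. Since $\frac{d}{dt}(\psi\cdot\zeta)=\psi\cdot b$, we have $\psi\cdot\zeta\to\mathcal M\ne0$. Hence $|\zeta(t)|\ge e^{\Lambda_pt-o(t)}$. The reverse inequality holds because (11) is asymptotically periodic. The vectors $\zeta_j=\zeta(jT_p)$ obey

$$\zeta_{j+1}=M\zeta_j+O(1+e^{-cj}|\zeta_j|),$$

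so their $V'$ components grow at a strictly smaller exponential rate. Thus some multiple $t_1$ of $T_p$ satisfies $\angle(\zeta(t_1),E_{z'})<\theta/2$ and $|\zeta(t_1)|>3L$. We may also require $|x(t)-\phi^tp|\le\delta'e^{-c(t-t_1)}$ for $t\ge t_1$.

Now take the given curve and any $t_2>0$. By transitivity and compactness, some point $w$ in the middle third of the base reaches the local strong stable manifold of $x(-t_2)$. It does so at a time $t_w$ bounded independently of the curve and of $t_2$.

Over bounded times, $\xi=\epsilon\hat\zeta+O(\epsilon^2)$. Here $\hat\zeta$ solves (11) along the unperturbed orbit of the base point, with $|\hat\zeta(0)|\le L_0$. Along the orbit of $w$, the difference $\mathcal D(t)=\hat\zeta(t_w+t_2+t)-\zeta(t)$ is uniformly bounded at $t=-t_2$. On $[-t_2,t_1]$ it obeys

$$\dot{\mathcal D}=\big[B(x(t))+O(e^{-c(t+t_2)})\big]\mathcal D+O(e^{-c(t+t_2)}).$$

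Because $\Lambda_q<0$, the unperturbed equation contracts exponentially on $t\le0$. Gronwall's inequality then gives $\mathcal D(t_1)\to0$ uniformly as $t_2\to\infty$.

Fix $t_2$ large. On a subarc of fixed length around $w$, at time $t_w+t_2+t_1$, we have $\angle(\hat\zeta,E_{z'})\le\theta$ and $|\hat\zeta|\ge2L$. Extend the step by a fixed number of periods $T_p$, so many that the final arc of length $2\omega$ centered at the image of $w$ comes from this subarc.

In each added period Lemma 3 applies to all points of that arc, and the forcing adds at most $C_{T_p}\ll L$. The angle therefore ends below $0.4\theta$ and the length stays above $2L$. The center ends within $3\delta'$ of $z'$. For small $\epsilon$ the corresponding child of length $\omega$ is primed. Its mass is bounded below because the duration is bounded. ∎

We now organize the motion into rounds, with $\rho/\epsilon$ large. A round begins with $C\ln(\rho/\epsilon)$ steps of duration $T_0$. By (8) and Markov's inequality, with conditional probability at least $1/2$ the sequence has then stopped or has level at most $L_0\epsilon$. In the latter case we apply Lemma 5, and then Lemma 4 for as long as the current curve is primed. In all other cases, or when the curve ceases to be primed, a new round begins.

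Let $g_*$ be the largest gain in Lemma 4. By induction on the number of remaining steps, a primed curve with $\inf|\xi|\ge\varrho$, where $\varrho\le g_*\rho$, leads to stopping with probability at least $(\varrho/(g_*\rho))^{\kappa'}$. Indeed, each step multiplies $\varrho$ by $g$ and costs at most a factor $g^{-\kappa'}$. So a round lasts at most $C\ln(\rho/\epsilon)$ and stops the sequence with conditional probability at least $c(\epsilon/\rho)^{\kappa'}$. Consequently

$$\mathbb P(\text{no stop by time }t)\le\exp\Big(-c\,(\epsilon/\rho)^{\kappa'}\Big\lfloor\frac{t}{C\ln(\rho/\epsilon)}\Big\rfloor\Big). \tag{12}$$

It remains to show that a large level means a large error at the actual state, and not merely a steep curve. By (7), $\ell_{j+1}\le\Gamma\max(\ell_j,\epsilon)$ for a constant $\Gamma\ge2$. Consider the first curve whose level exceeds a threshold $\rho'\gg\epsilon$. Its level is at most $\Gamma\rho'$, and the second inequality in (7) gives $a^n\sup|\xi^{(n)}|\le\rho'$. A lower derivative is therefore responsible for the crossing. The interpolation inequality

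$$\max_{i<n}a^i\sup|\xi^{(i)}|\le\tfrac12a^n\sup|\xi^{(n)}|+C\sup|\xi|$$

yields $\sup|\xi|\ge\rho'/(2C)$. Since $|\xi'|\le\Gamma\rho'/a$, we have $|\xi|\ge c_1\rho'$ on a subarc of fixed length.

Every step stretches by at least 2. Hence there are fixed $l$ and $p_0>0$ such that, with conditional probability at least $p_0$, the curve reached $l$ steps later comes entirely from that subarc.

Apply this at the thresholds $\rho Q^{-k},\dots,\rho Q^{-1}$, where $Q=\Gamma^{l+1}$ and $k$ is any fixed integer. Each trial is decided before the next threshold is crossed. So the probability of stopping without the error having reached $c_1\rho Q^{-k}$ is at most $(1-p_0)^k$.

Take $\rho=Q^kr/c_1$, which is below $\rho_0$ for small $r$, and put $t=(r/\epsilon)^{s'}$ in (12). Since $s'>\kappa'$,

$$\limsup\ \mathbb P\big(\tau_r>(r/\epsilon)^{s'}\big)\le\beta+(1-p_0)^k .$$

Letting $k\to\infty$ and $\beta\to0$ completes the proof of the Theorem. ∎

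The sets $I^{(s)}=\{\nu:\Lambda^{(s)}(\nu)<0\}$ are thus the stability regions for the windows $\epsilon^{-s}$. They decrease with $s$, starting from the region of the identical network. The closing argument in Lemma 5 shows that $\kappa<\infty$ exactly when some periodic orbit is transversely unstable. The periodic-orbit criterion is therefore the limit $s\to\infty$. At a fixed observation time, $s$ grows with the mismatch. This agrees qualitatively with the shrinking and saturation in [2], and with the missing bursts in [8].

As an illustration, take $H(x)=x$ and $\sigma>0$. Then $\Lambda_m(\nu)=\chi_m-\nu$, and the condition in part (a) of the Corollary becomes

$$\sigma\lambda_2>\nu_s=\frac1s\sup_m\,[h_m+(s-1)\chi_m].$$

The threshold rises from $\chi_\mu$ as $s\to0$, through the topological entropy at $s=1$, to $\sup_m\chi_m$ as $s\to\infty$. Compare the thermodynamic description of coupled scalar maps in [9,26]. The bubbling range is nonempty whenever $\mu$ does not have maximal entropy.

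In this case nondegeneracy can be verified for a prescribed mismatch. Suppose that $f=\sum_ie_{2,i}f_i(\cdot,0)$ lies outside $E^0\oplus E^s$ at some point of $K$. For each pair of periodic orbits with $\chi_q<\chi_p$, shadowing provides a connecting orbit that passes through the open set where this holds. Along it, let $\psi_0\ne0$ solve the adjoint variational equation of one oscillator and annihilate $E^0\oplus E^s$. With $\nu=\sigma\lambda_2$, the integral (5) becomes

$$\mathcal M(\nu)=\int_{-\infty}^\infty e^{\nu t}\,\psi_0(t)\cdot f(x(t))\,dt.$$

This Laplace transform of a nonzero continuous function is analytic for $\chi_q<\operatorname{Re}\nu<\chi_p$, so its zeros are isolated. There are countably many pairs $(q,p)$. Hence (6) holds for all but countably many $\sigma>\chi_\mu/\lambda_2$.

Finally, we return to the correspondence between noise and mismatch proposed in [2]. Let $\Lambda^D(\nu)$ be the upper Lyapunov exponent of (3) along a solution of $\dot x=F(x)+D\,\mathsf n(t)$, where $|\mathsf n(t)|\le1$.

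**Proposition.** *Given $\nu$ and $\beta>0$, there is $D_0>0$ such that $\Lambda^D(\nu)\le\Lambda(\nu)+\beta$ for all $0\le D\le D_0$, every measurable realization $\mathsf n$, and almost every starting point in the interior of $U$.*

*Proof.* By Lemma 1, choose $s$ with $\Lambda^{(s)}(\nu)<\Lambda(\nu)+\beta/2$. Choose $T$ from Lemma 2, applied to the single block (3) with $\eta=s\beta/8$. Uniformly in the realization, the forced time-$T$ maps are within $O(D)$ of $\phi^T$ in $C^n$, and the solution matrices are within $O(D)$ of $A^T$.

For small $D$ we can therefore cut admissible arcs as before. The mean $s$th power of the norm of the solution matrix at time $jT$ is then at most $e^{s(\Lambda(\nu)+3\beta/4)jT}$. Markov's inequality and the Borel–Cantelli lemma give the bound almost everywhere on each base. Short segments tangent to the cone become long after finitely many steps, so Fubini's theorem finishes the proof. ∎

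Everywhere in the bubbling range, the noisy criterion thus predicts stability for small $D$. By the Theorem, an arbitrarily small nondegenerate mismatch produces bursts there. No calibration with $D(\epsilon)\to0$ can reconcile the two. This does not contradict the agreement found in [2] at finite noise intensity.

In conclusion, the lifetime of synchronization under a generic frozen mismatch is a power law whose exponent is the smallest of the numbers $\kappa(\sigma\lambda_k)$. The separation between node dynamics and wiring survives, with $\Lambda^{(s)}$ in place of the usual master stability function. The result gives the exponent for a fixed network but not the prefactor, and it leaves the borderline window $s=\kappa$ undecided. It also requires uniform hyperbolicity with one unstable direction, so for the Rössler oscillators of [2] the same law remains a conjecture.

---

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

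[2] A. E. Hramov, A. E. Khramova, A. A. Koronovskii and S. Boccaletti, arXiv:1302.4079.

[3] P. Ashwin, J. Buescu and I. Stewart, Nonlinearity **9**, 703 (1996).

[4] J. G. Restrepo, E. Ott and B. R. Hunt, Phys. Rev. E **69**, 066215 (2004).

[5] J. Sun, E. M. Bollt and T. Nishikawa, EPL **85**, 60011 (2009).

[6] F. Sorrentino and M. Porfiri, EPL **93**, 50002 (2011).

[7] H. Jardón-Kojakhmetov, C. Kuehn and I. P. Longo, arXiv:2305.05747.

[8] G. Tirabassi, R. de Palma Aristides, C. Masoller and D. J. Gauthier, arXiv:2504.07374.

[9] A. S. Pikovsky and P. Grassberger, J. Phys. A **24**, 4587 (1991).

[10] S. C. Venkataramani, B. R. Hunt and E. Ott, Phys. Rev. E **54**, 1346 (1996).

[11] H. Kesten, Acta Math. **131**, 207 (1973).

[12] G. Keller, arXiv:1209.2287.

[13] C. González-Tokman and B. R. Hunt, Nonlinearity **22**, 2607 (2009).

[14] R. Bowen and D. Ruelle, Invent. Math. **29**, 181 (1975).

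[15] K. Sigmund, Amer. J. Math. **94**, 31 (1972).

[16] W. A. Coppel, *Stability and Asymptotic Behavior of Differential Equations* (Heath, 1965).

[17] D. Dolgopyat, Trans. Amer. Math. Soc. **356**, 1637 (2004).

[18] Y. Yomdin, Israel J. Math. **57**, 285 (1987).

[19] T. Fisher and B. Hasselblatt, *Hyperbolic Flows* (EMS, 2019).

[20] M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds* (Springer, 1977).

[21] Y.-L. Cao, D.-J. Feng and W. Huang, Discrete Contin. Dyn. Syst. **20**, 639 (2008).

[22] A. Katok, Publ. Math. IHÉS **51**, 137 (1980).

[23] B. Kalinin, Ann. of Math. **173**, 1025 (2011).

[24] L. Barreira and Ya. Pesin, *Nonuniform Hyperbolicity* (Cambridge, 2007).

[25] M. Brin and A. Katok, Lecture Notes in Math. **1007**, 30 (1983).

[26] A. Pikovsky, M. Rosenblum and J. Kurths, *Synchronization* (Cambridge, 2001).
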